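\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\Sc}{\mathbb S}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The heat kernel section]{The heat kernel section of the VMO-Teichm\"uller space: a short proof of real-analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Matsuzaki proved that the variant of Beurling--Ahlfors extension by heat kernel yields a global real-analytic section of the Teichm\"uller projection onto the VMO-Teichm\"uller space. We give a short proof of their theorem. The Carleson estimate for the complex dilatation comes from one differential inequality for the heat equation. The real-analyticity of $h\mapsto\log|h'|$ is then deduced from the inverse function theorem. The same proof works for the BMO-Teichm\"uller space.
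\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the VMO-Teichm\"uller space}
Let $\D$ be the unit disk, $\D^*$ its exterior, $\Sc$ the unit circle, and $\U$ the upper half-plane. A measure on $\D$ is a {\it Carleson measure} if it gives mass $O(r)$ to the disks of radius $r$ centered on $\Sc$, uniformly in the center. It is {\it vanishing} if this mass is uniformly $o(r)$ as $r\to0$. Let $\mathcal L(\D)$ be the Banach space of those $\nu\in L^\infty(\D)$ for which $|\nu(\zeta)|^2(1-|\zeta|^2)^{-1}d\xi d\eta$ is a Carleson measure, and let $\mathcal L_0(\D)$ be the closed subspace on which this measure is vanishing. The norm is recalled in Section 2. The condition $\|\nu\|_\infty<1$ defines open subsets $\mathcal M(\D)\subset\mathcal L(\D)$ and $\mathcal M_0(\D)\subset\mathcal L_0(\D)$.

For a homeomorphism $h$ of $\Sc$, we write $[h]$ for its class modulo post-composition by M\"obius transformations of $\D$. The {\it Teichm\"uller projection} is $\pi(\nu)=[f_\nu|_{\Sc}]$, where $f_\nu$ is a quasiconformal self-map of $\D$ with complex dilatation $\nu$. The {\it VMO-Teichm\"uller space} is $T_v=\pi(\mathcal M_0(\D))$. The following two facts, which are needed to state the main theorem, can be found in Shen and Wei \cite[Sections 4 and 5]{SW}.

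\begin{itemize}
\item[$(T_1)$] $T_v$ consists of the classes of the {\it strongly symmetric} homeomorphisms, that is, the sense-preserving absolutely continuous homeomorphisms $h$ of $\Sc$ with $\log|h'|\in\VMO_\R(\Sc)$.
\item[$(T_2)$] Let $\mathcal B_0(\D^*)$ be the Banach space of all $\varphi$ for which $\varphi^*(\zeta)=\zeta^{-4}\varphi(1/\zeta)$ is holomorphic on $\D$ and $|\varphi^*|^2(1-|\zeta|^2)^3d\xi d\eta$ is a vanishing Carleson measure. The Bers embedding $\beta$ maps $T_v$ injectively onto an open subset of $\mathcal B_0(\D^*)$, which defines the complex structure of $T_v$. The map $\pi:\mathcal M_0(\D)\to T_v$ is holomorphic and has a holomorphic right inverse near each point of $T_v$.
\end{itemize}
Here $\beta(\pi(\nu))$ is the Schwarzian derivative on $\D^*$ of a quasiconformal map of the sphere with complex dilatation $\nu$ on $\D$ and $0$ on $\D^*$.

Each class in $T_v$ has a unique representative satisfying
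\begin{equation}\label{n1}
h(1)=1,\qquad h(i)=i,\qquad h(-1)=-1,
\end{equation}
and, by Douady and Earle \cite{DE}, a unique representative satisfying
\begin{equation}\label{n2}
h(1)=1,\qquad \int_0^{2\pi}h(e^{ix})\,dx=0.
\end{equation}
Both normalizations occur in \cite{WM}. We fix either one, and identify $T_v$ with the set of normalized representatives.

\subsection{Main results and plan of the paper}
A function $u\in\VMO_\R(\Sc)$ determines a strongly symmetric homeomorphism $h_u$ such that $h_u(1)=1$ and $\log|h_u'|=u$ modulo constants. Let $\mu_u$ be the complex dilatation of the extension of $h_u$ by heat kernel, which was introduced by Fefferman, Kenig and Pipher \cite{FKP} and is recalled in Section 3. Our purpose is to give a short proof of the following theorem of Wei and Matsuzaki \cite[Theorem 1.1]{WM}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The map $\widetilde L:T_v\to\VMO_\R(\Sc)$, $h\mapsto\log|h'|$, is real-analytic.
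\item[(ii)] The map $\widetilde\Lambda:\VMO_\R(\Sc)\to\mathcal M_0(\D)$, $u\mapsto\mu_u$, is real-analytic.
\end{enumerate}
Moreover, $\pi\circ\widetilde\Lambda\circ\widetilde L$ is the identity on $T_v$. Hence $\widetilde\Lambda\circ\widetilde L$ is a global real-analytic section for $\pi:\mathcal M_0(\D)\to T_v$.
\end{theorem}

In \cite{WM}, statement (ii) is obtained from $L^4$-estimates for a maximal function and a Littlewood--Paley square function, a separate tail estimate, and approximation by bounded functions. Statement (i) is proved there independently, by simultaneous uniformization, the Hartogs theorem, the Douady--Earle extension, the pre-Schwarzian model of $T_v$, and the boundary behavior of conformal maps. The later treatments \cite{WM2, Ma} of the map $h\mapsto\log h'$ also go through simultaneous uniformization.

These tools are not needed here. For (ii), we dominate the Carleson density of a positive weight by $(\partial_t-\partial_x^2)\Theta$ for an explicit bounded function $\Theta$, and integrate by parts once. A complex weight is a linear combination of three positive weights comparable to its modulus, so it requires no further estimate. We then deduce (i) from (ii) by applying the inverse function theorem to $\pi\circ\widetilde\Lambda$, whose derivative at the origin is a Fourier multiplier. No result of \cite{WM} is used, and the properties of the extension that we need are proved along the way.

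Several ingredients come from earlier work. The heat equation for the logarithm of the extended weight underlies the characterization of $A_\infty$-weights in \cite[Section 3]{FKP}; see also \cite{BES}. Adding a squared gradient to an auxiliary function is Bernstein's classical device. The passage from local boundedness to holomorphy is standard and is also made in \cite{WM}. Right translations are used in \cite{WM, WM2, Ma}, and the inverse function theorem is applied at the origin to the simultaneous uniformization map in \cite[Section 6]{Ma}. Sources for individual lemmas are given where they appear.

Our estimates require only that $e^u$ be an $A_\infty$-weight. Let $\BMO_\R^*(\Sc)$ be the set of such $u$, an open subset of $\BMO_\R(\Sc)$, and let $T_b=\pi(\mathcal M(\D))$ be the BMO-Teichm\"uller space.

\begin{theorem}\label{bmo}
Theorem \ref{main} remains true when $T_v$, $\mathcal M_0(\D)$ and $\VMO_\R(\Sc)$ are replaced by $T_b$, $\mathcal M(\D)$ and $\BMO_\R^*(\Sc)$.
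\end{theorem}

This was left open in \cite{WM}. Statement (i) for $T_b$ is known in the real line model \cite{WM2, Ma}; statement (ii) is, to our knowledge, new.

Section 2 lists the classical facts that we use and proves one estimate for Gaussian averages. Section 3 describes the extension. Statement (ii) is proved in Section 4, and statement (i) in Section 5.

\section{Preliminaries on BMO, $A_\infty$-weights, and Carleson measures}

Functions on $\Sc$ are treated as $2\pi$-periodic functions on $\R$. We write $w_I$ for the mean of $w$ over a bounded interval $I$, and put
$$
\|w\|_{\BMO(I)}=\sup_{J\subset I}\frac1{|J|}\int_J|w-w_J|,\qquad \|w\|_*=\sup_I\|w\|_{\BMO(I)}.
$$
The complex Banach space $\BMO(\Sc)$ with norm $\|\cdot\|_*$ is taken modulo constants. Its subspace $\VMO(\Sc)$ is defined by $\|w\|_{\BMO(I)}\to0$ uniformly as $|I|\to0$. The subscript $\R$ indicates real-valued functions.

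We lift $\nu\in L^\infty(\D)$ through $\zeta=e^{iz}$ to the periodic function $\mu(z)=-\nu(\zeta)\bar\zeta/\zeta$ of $z=x+iy\in\U$. The measure $|\nu|^2(1-|\zeta|^2)^{-1}d\xi d\eta$ becomes $|\mu|^2(e^{2y}-1)^{-1}dxdy$. Put
$$
Q_I=I\times(0,|I|),\qquad d\lambda_\mu=|\mu|^2\frac{dxdy}{y},\qquad c_\mu(r)=\sup_{|I|\le r}\frac{\lambda_\mu(Q_I)}{|I|}.
$$
Then $\mathcal L(\D)$ is identified, up to equivalence of norms, with the space of periodic $\mu$ for which
$$
\|\mu\|=\|\mu\|_\infty+c_\mu(1)^{1/2}
$$
is finite, and $\mathcal L_0(\D)$ is given by $c_\mu(r)\to0$ as $r\to0$. Note that $c_\mu(r)\le C_r\|\mu\|^2$ for each $r>0$, and that $\|g\mu\|\le\|g\|_\infty\|\mu\|$ for bounded periodic $g$.

We use the following classical facts.
\begin{itemize}
\item[$(F_1)$] (John--Nirenberg \cite[VI.2]{Ga}) There are absolute constants $c,C>0$ such that $\int_I\exp(c|w-w_I|/\|w\|_{\BMO(I)})\le C|I|$.
\item[$(F_2)$] (\cite{CF, Hr}) A weight $\omega$ is an {\it $A_\infty$-weight} if and only if $\omega_I\le C\exp((\log\omega)_I)$ for all $I$. In this case $\log\omega$ is in BMO, and the reverse H\"older inequality $((\omega^p)_I)^{1/p}\le C\omega_I$ holds for some $p>1$. Moreover, the inverse of a primitive of $\omega$ is locally absolutely continuous, and its derivative is an $A_\infty$-weight.
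\item[$(F_3)$] (Sarason \cite{Sa}) Real trigonometric polynomials are dense in $\VMO_\R(\Sc)$. Together with $(F_1)$, this gives $\VMO_\R(\Sc)\subset\BMO_\R^*(\Sc)$.
\item[$(F_4)$] (Carleson \cite[I.5]{Ga}) If a measure $\lambda$ on $\U$ satisfies $\lambda(Q_I)\le\kappa|I|$ for all $I$, then the Poisson integral $Pg$ satisfies $\int|Pg|^pd\lambda\le C_p\kappa\|g\|_p^p$ for $1<p<\infty$.
\item[$(F_5)$] (\cite{ANZ}) A holomorphic function $g$ on $\D$ belongs to BMOA (resp.\ VMOA) if and only if $|g''|^2(1-|\zeta|^2)^3d\xi d\eta$ is a Carleson (resp.\ vanishing Carleson) measure.
\end{itemize}

Let $\phi(s)=e^{-s^2}/\sqrt\pi$ and $d\sigma=(1+s^2)\phi(s)ds$. For $z=x+iy\in\U$, we put $I_z=(x-y,x+y)$ and
$$
Hw(z)=\int w(x+ys)\phi(s)\,ds,\qquad w^z(s)=w(x+ys)-Hw(z).
$$
Integrals without limits are over $\R$.

\begin{lemma}\label{gauss}
For $w\in\BMO(\Sc)$ and $z\in\U$, we have
\begin{equation}\label{mean}
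|w_{I_z}-Hw(z)|+\int|w^z|\,d\sigma\le C\|w\|_*.
\end{equation}
For each $u\in\BMO_\R^*(\Sc)$, there are $\delta>0$ and $K\ge1$ such that
\begin{equation}\label{exp}
\int e^{u^z+|v^z|}\,d\sigma\le K
\end{equation}
for all $z\in\U$ and all $v\in\BMO(\Sc)$ with $\|v\|_*\le\delta$.
\end{lemma}

\begin{proof}
Let $I_k=(x-ky,x+ky)$ for $k\ge1$. Clearly $|w_{I_k}-w_{I_z}|\le k\|w\|_*$. Summing over the sets $k-1\le|s|<k$, we get $\int|w(x+ys)-w_{I_z}|d\sigma\le C\|w\|_*$, which implies \eqref{mean}. In particular, $|w_{I_k}-Hw(z)|\le Ck\|w\|_*$.

By $(F_2)$, the means of $e^{p(u-u_I)}$ over $I$ are uniformly bounded for some $p>1$. The H\"older inequality and $(F_1)$ then give
$$
\int_Ie^{u-u_I+|v-v_I|}\le C|I|\qquad(\|v\|_*\le\delta)
$$
for a small $\delta$. (In particular, $\BMO_\R^*(\Sc)$ is open.) Taking $I=I_k$, we obtain $\int_{-k}^ke^{u^z+|v^z|}ds\le Ce^{Ck}$, with $C$ depending only on $u$. Since $\phi$ has Gaussian decay, summation over $k$ proves \eqref{exp}.
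\end{proof}

\section{The extension by heat kernel}

For a primitive $\gamma$ of a periodic, locally integrable function $f$, define
$$
E\gamma(z)=\int\gamma(x+ys)(1+2is)\phi(s)\,ds.
$$
This is the extension $\gamma*\phi_y+i\gamma*(\phi')_y$ of \cite{FKP, WM}, where $\phi_y(x)=y^{-1}\phi(x/y)$. It commutes with dilations, so using the period $2\pi$ instead of $1$ makes no difference. It is smooth on $\U$ and continuous up to $\R$, with boundary values $\gamma$. In terms of the moments $m_k=\int f(x+ys)s^k\phi(s)ds$, we have
$$
(E\gamma)_x=m_0+2im_1,\qquad (E\gamma)_y=m_1+2im_2.
$$
Hence $\bar\partial E\gamma=Af$ and $\partial E\gamma=Bf$, where
\begin{align*}
Af(z)&=\frac12\int f(x+ys)(1+3is-2s^2)\phi(s)\,ds,\\
Bf(z)&=\frac12\int f(x+ys)(1+is+2s^2)\phi(s)\,ds.
\end{align*}
We note that $A1=0$, $B1=1$, and
\begin{equation}\label{AB}
|Af|,\ |Bf|\le\int|f(x+ys)|\,d\sigma(s),\qquad \re Bf\ge\tfrac12Hf\quad\text{if }f\ge0.
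\end{equation}
For real or complex $w$, we put $\mu_w=Ae^w/Be^w$ whenever this makes sense. It is unchanged when a constant is added to $w$.

For $u\in\BMO_\R^*(\Sc)$, choose the additive constant so that $\int_0^{2\pi}e^u=2\pi$, and set
$$
\gamma_u(x)=\int_0^xe^u,\qquad h_u(e^{ix})=e^{i\gamma_u(x)},\qquad F_u=E\gamma_u.
$$
The following geometric properties are essentially known \cite{FKP, WM1}. The constants in $\lesssim$ and $\asymp$ depend only on $u$.

\begin{proposition}\label{qc}
Let $u\in\BMO_\R^*(\Sc)$, and put $\gamma=\gamma_u$, $F=F_u$ and $W=He^u$. Then $F$ is a quasiconformal diffeomorphism of $\U$ onto itself. With $J_F$ denoting its Jacobian, we have
\begin{equation}\label{geom}
J_F\asymp W^2,\qquad |F(z)-\gamma(x)|\lesssim\im F(z)=yW(z)\asymp|\gamma(I_z)|.
\end{equation}
\end{proposition}

\begin{proof}
By the Jensen inequality and Lemma \ref{gauss}, we have $W\asymp e^{Hu}\asymp e^{u_{I_z}}$ and $|\partial F|\lesssim W$. The Jacobian is
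$$
J_F=2(m_0m_2-m_1^2)=\iint e^{u(x+ys)+u(x+ys')}(s-s')^2\phi(s)\phi(s')\,dsds'.
$$
Since $(s-s')^2\phi(s)\phi(s')dsds'$ is a probability measure, the Jensen inequality and \eqref{mean} yield
$$
\log J_F\ge2Hu+\int u^z(s)(1+2s^2)\phi(s)\,ds\ge2Hu-C\|u\|_*.
$$
Thus $J_F\asymp|\partial F|^2\asymp W^2$, and so $\|\mu_u\|_\infty<1$.

Integration by parts gives $\im F=yW>0$. The function $F(z)-z=E(\gamma-{\rm id})(z)$ is bounded, and $F$ has real boundary values. Hence $F$ is a proper local diffeomorphism from $\U$ to $\U$, and therefore a diffeomorphism onto $\U$.

Next, $2ye^{u_{I_z}}\le|\gamma(I_z)|\lesssim yW$ shows that $|\gamma(I_z)|\asymp yW$. Finally, put $D(s)=|\gamma(x+ys)-\gamma(x)|$. As $\gamma$ is increasing, we have $\im F=\int2|s|D\phi\,ds$, and $D\le|\gamma(I_z)|$ on $[-1,1]$. Consequently,
$$
|\re F-\gamma(x)|\le\int D\phi\,ds\le|\gamma(I_z)|+\im F,
$$
which completes the proof of \eqref{geom}.
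\end{proof}

Since $F_u(z+2\pi)=F_u(z)+2\pi$, the formula $G_u(e^{iz})=e^{iF_u(z)}$, $G_u(0)=0$, defines a quasiconformal self-map of $\D$ extending $h_u$. Its complex dilatation lifts to $\mu_u$. Therefore
\begin{equation}\label{proj}
\pi(\mu_u)=[h_u].
\end{equation}
A normalized $h\in T_v$ equals $h_u$ for $u=\widetilde L(h)$. So \eqref{proj} gives the identity $\pi\circ\widetilde\Lambda\circ\widetilde L={\rm id}$ in Theorem \ref{main}.

\section{Analytic dependence of the complex dilatation (Theorem \ref{main} {\rm (ii)})}

We call a positive periodic function $f$ {\it $K$-regular} if $f$ and $\log f$ are locally integrable and
$$
\int f(x+ys)\,d\sigma(s)\le K\exp\bigl(H(\log f)(z)\bigr)\qquad(z\in\U).
$$
The next lemma is the main estimate.

\begin{lemma}\label{key}
If $f$ is a measurable periodic complex-valued function and $|f|$ is $K$-regular, then $\bigl\|Af/H|f|\bigr\|\le C(K)$.
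\end{lemma}

\begin{proof}
We first reduce to the case $f>0$. The three functions
$$
f_0=2|f|,\qquad f_1=2|f|+\re f,\qquad f_2=2|f|+\im f
$$
lie between $|f|$ and $3|f|$. Hence they are $3K$-regular and satisfy $Hf_j\le3H|f|$. Since $A$ is linear and $f=f_1+if_2-(1+i)f_0$, the estimates for the $f_j$ imply the one for $f$.

Now let $f>0$. Put $t=y^2/4$ and $\square=\partial_t-\partial_x^2$, so that $\square$ annihilates both $W=Hf$ and $H\log f$. Set $X=W_x/W$ and $Y=W_{xx}/W$. Differentiating the Gaussian kernel, we find $m_1=\sqrt t\,W_x$ and $2m_2-m_0=2tW_{xx}$. Thus
\begin{equation}\label{density}
\frac{Af}{W}=\frac{3i}{2}\sqrt t\,X-tY,\qquad
\Bigl|\frac{Af}{W}\Bigr|^2\frac{dy}{y}=\Bigl(\frac98X^2+\frac12tY^2\Bigr)dt.
\end{equation}
The $K$-regularity of $f$ and the Jensen inequality give
$$
|Af|\le KW,\qquad tX^2\le K^2,\qquad 0\le\log W-H\log f\le\log K.
$$

The heat equation implies $\square\log W=X^2$, and hence $\square X=2XX_x$. Since $X_x=Y-X^2$, it follows that
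$$
\square(X^2)=4X^2X_x-2X_x^2=10X^4-Y^2-(Y-4X^2)^2.
$$
In particular, $\square(tX^2)\le(1+10K^2)X^2-tY^2$. Therefore the function
$$
\Theta=(2+10K^2)(\log W-H\log f)-tX^2
$$
satisfies
\begin{equation}\label{theta}
|\Theta|\le C(K),\qquad \square\Theta\ge X^2+tY^2.
\end{equation}

Given an interval $I$, let $T=|I|^2/4$, and take a smooth function $\chi(x)$ with $1_I\le\chi\le1_{3I}$ and $|\chi''|\le C|I|^{-2}$. Here $3I$ is the concentric interval of length $3|I|$. For $0<\varepsilon<T$, we have
$$
\int_\varepsilon^T\!\!\int\chi\,\square\Theta\,dxdt
=\Bigl[\int\chi\Theta\,dx\Bigr]_{t=\varepsilon}^{t=T}-\int_\varepsilon^T\!\!\int\chi''\Theta\,dxdt\le C(K)|I|.
$$
Letting $\varepsilon\to0$ and using \eqref{density} and \eqref{theta}, we obtain $\lambda_{Af/W}(Q_I)\le C(K)|I|$.
\end{proof}

\begin{theorem}\label{holo}
Every $u\in\BMO_\R^*(\Sc)$ has a neighborhood in $\BMO(\Sc)$ on which $w\mapsto\mu_w$ is a holomorphic map into $\mathcal L(\D)$.
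\end{theorem}

\begin{proof}
Take $\delta$ and $K$ from Lemma \ref{gauss}, put $\varepsilon=1/(4K)$, and let $U$ be the ball $\|w-u\|_*<\varepsilon\delta$. For $w\in U$, the function $|e^w|$ is $K$-regular by \eqref{exp}. By convexity, $|e^a-1|\le e^{|a|}-1\le\varepsilon e^{|a|/\varepsilon}$ for $a\in\mathbb C$. Applying \eqref{exp} with $v=(w-u)/\varepsilon$, we get
$$
\int|e^{w^z}-e^{u^z}|\,d\sigma\le\varepsilon K=\frac14.
$$
It follows from \eqref{AB} that
$$
|e^{-Hw}Be^w|\ge e^{-Hu}\re Be^u-\frac14\ge\frac12e^{-Hu}He^u-\frac14\ge\frac14.
$$
Since $H|e^w|\le K|e^{Hw}|$, we conclude that $|\mu_w|\le4K|Ae^w|/H|e^w|$. By Lemma \ref{key}, $\|\mu_w\|$ is bounded on $U$ by a constant $M$.

Fix $w\in U$ and $v\in\BMO(\Sc)$, and let $\rho>0$ be small. For each $z$, the function $\tau\mapsto\mu_{w+\tau v}(z)$ is holomorphic on $|\tau|<2\rho$, by \eqref{exp} and dominated convergence. Write it as $\sum a_n(z)\tau^n$. The Cauchy formula and the Minkowski integral inequality give $\|a_n\|\le M\rho^{-n}$, so this series converges in $\mathcal L(\D)$ for $|\tau|<\rho$. Thus $w\mapsto\mu_w$ is bounded and holomorphic along complex lines. Such a map is holomorphic \cite[Theorem 14.9]{Ch}.
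\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
By Theorem \ref{holo} and Proposition \ref{qc}, $u\mapsto\mu_u$ is real-analytic from $\BMO_\R^*(\Sc)$ to $\mathcal M(\D)$. If $u$ is a real trigonometric polynomial, then $e^u$ is Lipschitz and bounded away from zero. So $A1=0$ and \eqref{AB} give $|\mu_u(z)|\le Cy$, whence $\mu_u\in\mathcal L_0(\D)$. By $(F_3)$ and continuity, $\widetilde\Lambda$ maps all of $\VMO_\R(\Sc)$ into the closed subspace $\mathcal L_0(\D)$. Its derivatives then take values in this subspace as well, so it is real-analytic as a map into $\mathcal M_0(\D)$.
\end{proof}

\section{Application of the inverse function theorem (Theorem \ref{main} {\rm (i)})}

We now know that
$$
\Psi=\pi\circ\widetilde\Lambda:\VMO_\R(\Sc)\to T_v,\qquad \Psi(u)=[h_u],
$$
is real-analytic. We compute its derivative at the origin, and then move to an arbitrary point by a right translation. The first computation is the familiar description of the tangent space by Fourier series; compare \cite{WS}.

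\begin{lemma}\label{origin}
The derivative $d\Psi_0$ is surjective, and its kernel is spanned by $\cos x$ and $\sin x$.
\end{lemma}

\begin{proof}
The first variation formula for the Bers embedding (see \cite[Section 3.4]{Na}) is
$$
d(\beta\circ\pi)_0(\nu)(\tau)=-\frac6\pi\iint_\D\frac{\nu(\zeta)}{(\zeta-\tau)^4}\,d\xi d\eta\qquad(\tau\in\D^*).
$$
Expanding the kernel and passing to the lift $\mu$ of $\nu$, we rewrite the right side as
$$
\sum_{n\ge2}\frac{n^3-n}{\pi}\,\tau^{-n-2}\int_0^\infty\!\!\int_0^{2\pi}\mu(z)e^{inz}\,dxdy.
$$
Let $v\in\VMO_\R(\Sc)$ have mean zero and Fourier coefficients $\hat v(n)$, and let $\Gamma$ be a primitive of $v$. Then $E\Gamma$ is bounded and periodic. Since $A1=0$ and $B1=1$, we have $d\widetilde\Lambda_0(v)=Av=\bar\partial E\Gamma$. For this $\mu$, the Green formula shows that the last double integral equals
$$
\frac1{2i}\int_0^{2\pi}\Gamma(x)e^{inx}dx=\frac\pi n\,\hat v(-n).
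$$
Therefore
\begin{equation}\label{fourier}
d(\beta\circ\Psi)_0(v)(\tau)=\sum_{n\ge2}(n^2-1)\hat v(-n)\tau^{-n-2}.
\end{equation}
As $v$ is real, this identifies the kernel.

Given $\varphi\in\mathcal B_0(\D^*)$, take $g=\sum_{n\ge2}g_n\zeta^n$ with $g''=\varphi^*$. By $(F_5)$, $g$ belongs to VMOA. In particular $\sum|g_n|^2<\infty$, so $k=\sum_{n\ge2}g_n\zeta^n/(n+1)$ is continuous on $\overline\D$. Then $v(x)=2\re\,(g-k)(e^{-ix})$ belongs to $\VMO_\R(\Sc)$ and satisfies $(n^2-1)\hat v(-n)=n(n-1)g_n$. By \eqref{fourier}, $v$ is mapped to $\varphi$.
\end{proof}

In the next lemma, assertion (a) is due to Jones \cite{Jo}, and (b) is a version of \cite[Lemma 10]{CZ}; see also \cite{Se} and \cite[Remark 5.1]{SW}. Both follow quickly from the reverse H\"older inequality, so we include the proofs.

\begin{lemma}\label{pull}
Let $u\in\BMO_\R^*(\Sc)$, $\gamma=\gamma_u$ and $F=F_u$.
\begin{enumerate}
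\item[(a)] The operator $v\mapsto v\circ\gamma$ is bounded on $\BMO(\Sc)$ and preserves $\VMO(\Sc)$.
\item[(b)] The operator $\mu\mapsto\mu\circ F$ is bounded on $\mathcal L(\D)$ and preserves $\mathcal L_0(\D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=(\gamma^{-1})'$. By $(F_2)$, there are conjugate exponents $p,q\in(1,\infty)$ such that
\begin{equation}\label{RH}
|\gamma(I)|^{1/q}\|\omega\|_{L^p(\gamma(I))}\lesssim\int_{\gamma(I)}\omega=|I|
\end{equation}
for all intervals $I$. The H\"older inequality and $(F_1)$ give
$$
\int_I|v\circ\gamma-v_{\gamma(I)}|=\int_{\gamma(I)}|v-v_{\gamma(I)}|\,\omega\lesssim|I|\,\|v\|_{\BMO(\gamma(I))}.
$$
Since $\gamma$ is uniformly continuous, this proves (a).

For (b), fix $I$ and put $g=\omega1_{\gamma(3I)}$. If $z\in Q_I$, then $I_z\subset3I$. By \eqref{geom}, $F(Q_I)\subset Q_{I'}$ for an interval $I'$ with $|I'|\asymp|\gamma(3I)|$, and $\gamma(I_z)$ lies within distance $C\im F(z)$ of $F(z)$. The latter fact bounds the Poisson integral from below:
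$$
Pg(F(z))\gtrsim\frac1{\im F(z)}\int_{\gamma(I_z)}\omega=\frac{2}{W(z)}\qquad(z\in Q_I).
$$
Using \eqref{geom} again, we have on $Q_I$
$$
\frac1y=\frac{W}{\im F}\lesssim(Pg\circ F)\,\frac{J_F}{\im F}.
$$
Let $\lambda$ be the restriction of $\lambda_\mu$ to $Q_{I'}$. It satisfies the hypothesis of $(F_4)$ with $\kappa=c_\mu(|I'|)$. We change variables by $F$, and apply the H\"older inequality, $(F_4)$ and \eqref{RH}:
$$
\lambda_{\mu\circ F}(Q_I)\lesssim\int Pg\,d\lambda\lesssim(\kappa|I'|)^{1/q}\kappa^{1/p}\|g\|_p\lesssim c_\mu(|I'|)\,|I|.
$$
The length $|I'|$ is bounded for $|I|\le1$ and tends to $0$ uniformly as $|I|\to0$. Together with $\|\mu\circ F\|_\infty=\|\mu\|_\infty$, this proves (b).
\end{proof}

\begin{proposition}\label{subm}
For every $u\in\VMO_\R(\Sc)$, the derivative $d\Psi_u$ is surjective, and its kernel is spanned by $\cos\gamma_u$ and $\sin\gamma_u$.
\end{proposition}

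\begin{proof}
By $(F_2)$, Lemma \ref{pull} (a) applies to $\gamma_u^{-1}$ as well as to $\gamma_u$. Hence $v\mapsto v\circ\gamma_u$ is an automorphism of $\VMO_\R(\Sc)$, and $h_u^{-1}=h_{u^*}$ with $u^*=-u\circ\gamma_u^{-1}\in\VMO_\R(\Sc)$.

Consider the right translation $R_u:[h]\mapsto[h\circ h_u]$. For $\nu\in\mathcal M_0(\D)$, the complex dilatation of $f_\nu\circ G_u$ is
$$
r(\nu)=\nu_0+(1-|\nu_0|^2)\frac{S\nu}{1+\overline{\nu_0}\,S\nu},\qquad
S\nu=(\nu\circ G_u)\frac{\overline{\partial G_u}}{\partial G_u},
$$
where $\nu_0\in\mathcal M_0(\D)$ is the complex dilatation of $G_u$. By Lemma \ref{pull} (b), $S$ is a bounded linear operator on $\mathcal L_0(\D)$. The map $\nu\mapsto(1+\overline{\nu_0}S\nu)^{-1}$ is holomorphic into $L^\infty(\D)$, and $L^\infty(\D)$ acts boundedly on $\mathcal L_0(\D)$ by multiplication. So $r$ is a holomorphic self-map of $\mathcal M_0(\D)$. Since $R_u\circ\pi=\pi\circ r$, it follows from $(T_2)$ that $R_u$ is a holomorphic self-map of $T_v$. The same is true of its inverse $R_{u^*}$.

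The chain rule gives $h_v\circ h_u=h_{u+v\circ\gamma_u}$, that is, $\Psi(u+v\circ\gamma_u)=R_u(\Psi(v))$. Differentiating at $v=0$, we obtain
$$
d\Psi_u(v\circ\gamma_u)=(dR_u)_{[{\rm id}]}\bigl(d\Psi_0(v)\bigr).
$$
Since $(dR_u)_{[{\rm id}]}$ is invertible, the assertion follows from Lemma \ref{origin}.
\end{proof}

It remains to check that the normalization removes this two-dimensional kernel.

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
According as the normalization is \eqref{n1} or \eqref{n2}, define $N:\VMO_\R(\Sc)\to\R^2\cong\mathbb C$ by
$$
N(u)=\bigl(\gamma_u(\pi/2)-\pi/2,\ \gamma_u(\pi)-\pi\bigr)\qquad\text{or}\qquad N(u)=\int_0^{2\pi}e^{i\gamma_u(x)}dx.
$$
Then $h_u$ is normalized exactly when $N(u)=0$. Apply \eqref{exp} at $z_0=\pi+i\pi$, choosing the additive constant of $v$ so that $Hv(z_0)=0$. It shows that $\sum_n\|e^uv^n/n!\|_{L^1(0,2\pi)}$ is bounded for $\|v\|_*\le\delta$. Hence $u\mapsto\gamma_u$ is real-analytic into $C[0,2\pi]$, and so $N$ is real-analytic.

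Let $h\in T_v$, $u=\widetilde L(h)$ and $\gamma=\gamma_u$, so that $N(u)=0$. The derivative of $\gamma_u$ in the direction $v=a\cos\gamma+b\sin\gamma$ is
$$
\int_0^xv\gamma'=a\sin\gamma(x)+b(1-\cos\gamma(x)).
$$
No correction by a constant is needed, because this vanishes at $x=2\pi$. In the two cases, we get
$$
dN_u(v)=(a+b,\,2b)\qquad\text{or}\qquad dN_u(v)=i\int_0^{2\pi}e^{i\gamma}(a\sin\gamma-b\cos\gamma)\,dx.
$$
If the second expression vanishes, then its real and imaginary parts combine to give $\int_0^{2\pi}(a\sin\gamma-b\cos\gamma)^2dx=0$. So in both cases $dN_u(v)=0$ forces $a=b=0$.

By Proposition \ref{subm}, the derivative at $u$ of
$$
(\Psi,N):\VMO_\R(\Sc)\to T_v\times\R^2
$$
is therefore bijective. By the analytic inverse function theorem in Banach spaces \cite[\S15]{De}, this map has a real-analytic local inverse $\Xi$ near $(h,0)$. For $\tilde h\in T_v$ near $h$, the homeomorphism associated with $\Xi(\tilde h,0)$ is normalized and represents the class of $\tilde h$. Hence $\widetilde L(\tilde h)=\Xi(\tilde h,0)$, and $\widetilde L$ is real-analytic near $h$.
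\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}]
The facts $(T_1)$ and $(T_2)$ hold for $T_b$ with $\BMO_\R^*(\Sc)$ in place of $\VMO_\R(\Sc)$ and with the vanishing conditions dropped \cite[Theorems A and 5.1]{SW}. Statement (ii) is Theorem \ref{holo} combined with Proposition \ref{qc}. Lemma \ref{pull} was proved for all $u\in\BMO_\R^*(\Sc)$, and Lemma \ref{origin} holds on $\BMO_\R(\Sc)$ by the BMOA case of $(F_5)$. The rest of this section then applies on the open set $\BMO_\R^*(\Sc)$, with $v$ near $0$ in the identity $\Psi(u+v\circ\gamma_u)=R_u(\Psi(v))$.
\end{proof}

\begin{remark}
The proof shows that $\widetilde L$ is a real-analytic diffeomorphism of $T_v$ onto the submanifold $N^{-1}(0)$, which has codimension two in $\VMO_\R(\Sc)$. It is not onto $\VMO_\R(\Sc)$. Indeed, if $m$ is a M\"obius transformation of $\D$ other than a rotation, then $\log|m'|$ is nonconstant, while $\Psi(\log|m'|)=\Psi(0)$. The surjectivity stated in Corollary 1.2 of the December 2021 version of \cite{WM} should therefore be read with $N^{-1}(0)$ as the target. This does not affect Theorem \ref{main}.
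\end{remark}

\end{document}
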